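\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}{Question}
\newtheorem*{conjecture}{The Wilansky--Klee conjecture}

\newcommand{\Fil}{\mathcal{F}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bai}{\mathcal{N}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CU}{\mathsf{CU}}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Uniform boundedness without completeness:\\ the Wilansky--Klee conjecture is independent of $\ZFC$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Wilansky--Klee conjecture asserts that every dense hyperplane of a Banach space is a Baire space. Arias de Reyna refuted it in 1980 under Martin's Axiom. We prove that the conjecture is consistent with $\ZFC$, and hence independent. In fact, after adding $\cc^+$ Cohen reals to any model of $\ZFC$, every subspace of codimension less than $\cc$ of a completely metrizable topological vector space is a Baire space. The bound $\cc$ is optimal. The proof rests on a Fourier-analytic theorem about sums of cones, in which the number of summands does not depend on the dimension. We also characterise the filters whose uniform boundedness principle holds in every metrizable barrelled space. It follows that, for these principles, barrelledness cannot replace Baire category.
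\end{abstract}

\section{Introduction}

This paper is concerned with what remains of the Baire category theorem, and of the uniform boundedness principles that rest on it, in spaces that are not complete. Our starting point is the work of De Bondt and Vernaeve \cite{DV}. They attach a uniform boundedness principle to every filter $\Fil$ on $\Nat$ and prove that it holds in all Fr\'echet spaces precisely when $\Fil$ is a rapid$^+$ P$^+$-filter. This goes beyond the Baire filters of \cite{AKPS}, for which a direct category argument is available. At the end of their paper they propose to study these principles in barrelled spaces that need not be Fr\'echet.
\smallskip

\noindent
For the classical principle, barrelledness is a perfect substitute for category. For the filter principles it is not. We will see that the principle of an analytic rapid$^+$ P$^+$-filter holds in every metrizable locally convex Baire space, but can fail in a normed barrelled space. One therefore wants to know which incomplete spaces are Baire. The incomplete spaces nearest to a Banach space are its dense hyperplanes, and for these the question is a classical one (see \cite{Saxon} and \cite[Chapter 1]{PB}).

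\begin{conjecture}
Every dense hyperplane of a Banach space is a Baire space.
\end{conjecture}

\noindent
The convex consequences of this conjecture are theorems of $\ZFC$. A subspace of countable codimension in a barrelled space is barrelled, by Saxon and Levin \cite{SL} and Valdivia \cite{Valdivia}. By Todd and Saxon \cite{TS}, a subspace of countable codimension in a locally convex Baire space is not a countable union of nowhere dense absolutely convex subsets. Nevertheless, Arias de Reyna \cite{Arias} proved that under Martin's Axiom every infinite-dimensional separable Banach space has a meagre dense hyperplane. So the conjecture cannot be proved in $\ZFC$. As far as we know, it has remained open since then whether it can be refuted in $\ZFC$, even for $\ell_2$.
\smallskip

\noindent
Our main result is that it cannot. {\it In the Cohen model, every subspace of codimension less than $\cc$ of a completely metrizable topological vector space is a Baire space.}
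\smallskip

\noindent
The idea is as follows. Let $H$ be a dense hyperplane and $e\notin H$. Every vector $x$ is moved into $H$ by subtracting some multiple $t(x)e$. In the Cohen model, $t(x)$ is given on a non-meagre set by a Borel function of $x$ and an auxiliary generic parameter. The vectors $x-t(x)e$ may still all lie in a nowhere dense set. We show, however, that a generic linear combination of $147$ such vectors avoids any given meagre set, apart from a degenerate case that is easily handled. This comes down to a statement about Lebesgue measure in a Euclidean space over whose dimension we have no control.

\subsection{Terminology and notation}

Vector spaces are real. Complex spaces are covered by forgetting the complex structure. Codimension is meant algebraically, and $\cc=2^{\aleph_0}$. An {\bf F-space} is a completely metrizable topological vector space, not necessarily separable or locally convex. For $I\subseteq\R$ and a set $C$ of vectors we write $IC=\{az:a\in I,\ z\in C\}$. The space $\Nat^\Nat$ is denoted by $\Bai$.

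A set is {\bf nowhere meagre} if its intersection with every non-empty open set is non-meagre. We use the following standard facts (see \cite[Sections 8 and 9]{Kechris}).
\begin{itemize}
\item A dense subspace of an F-space $X$ is a Baire space if and only if it is non-meagre in $X$.
\item A finite product of nowhere meagre subsets of Polish spaces is nowhere meagre (Kuratowski--Ulam).
\item A non-meagre subspace of an F-space $X$ that has the Baire property equals $X$ (Pettis).
\end{itemize}

\noindent
Filters on $\Nat$ are proper and contain the cofinite sets. A set is {\bf $\Fil$-stationary} if it meets every member of $\Fil$, and $A\subseteq^*B$ means that $A\setminus B$ is finite. The filter $\Fil$ is a {\bf P$^+$-filter} if for every decreasing sequence $(A_k)_k$ of stationary sets there is a stationary $B$ with $B\subseteq^*A_k$ for all $k$. It is {\bf rapid$^+$} if every stationary set has stationary subsets whose enumerations dominate any prescribed function.

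A sequence $(q_i)_i$ of continuous seminorms on $X$ is {\bf pointwise $\Fil$-bounded} if for every $x$ there is $t$ with $\{i:q_i(x)\le t\}\in\Fil$. It is {\bf $\Fil$-equicontinuous} if $\{i:q_i\le1\text{ on }U\}\in\Fil$ for some $0$-neighbourhood $U$. A sequence $(T_i)_i$ of continuous linear maps into a locally convex space $Y$ has one of these properties if $(r\circ T_i)_i$ has it for every continuous seminorm $r$ on $Y$. The {\bf uniform $\Fil$-boundedness principle} holds for $X$ if, for all such sequences of maps on $X$, the first property implies the second. We use two results of \cite[Theorems 3.2 and 5.1]{DV}.
\begin{itemize}
\item[(DV1)] If $\Fil$ is a rapid$^+$ P$^+$-filter, then every pointwise $\Fil$-bounded sequence of continuous seminorms on a Fr\'echet space is $\Fil$-equicontinuous.
\item[(DV2)] If the principle holds for some infinite-dimensional Banach space, then $\Fil$ is a rapid$^+$ P$^+$-filter.
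\end{itemize}

\noindent
The next lemma illustrates what the Baire property provides. Analyticity of a filter is combined with the theorem of Pettis in a similar way in \cite{RKS}.

\begin{lemma}\label{baire}$\;$\\
If $\Fil$ is an analytic rapid$^+$ P$^+$-filter, then the uniform $\Fil$-boundedness principle holds for every metrizable locally convex Baire space $X$.
\end{lemma}

\begin{proof}
Let $(q_i)_i$ be pointwise $\Fil$-bounded on $X$, and extend each $q_i$ to the completion $\widehat X$. The vectors $x\in\widehat X$ for which $(q_i(x))_i$ is $\Fil$-bounded form a subspace containing $X$, which is therefore non-meagre. This subspace is the preimage of an analytic subset of $\R^\Nat$ under a continuous map. So it is obtained from closed sets by the Souslin operation and has the Baire property. Hence it equals $\widehat X$, and (DV1) applies.
\end{proof}

\subsection{Aims}

The following questions are answered below.
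\begin{enumerate}
\item For which filters does the uniform boundedness principle hold in every metrizable barrelled space? (Theorem~\ref{barrelled}.)
\item Can one construct in $\ZFC$ a Banach space with a meagre dense hyperplane? (Theorem~\ref{main}.)
\item Up to which codimension can all subspaces of all F-spaces be Baire? (Theorem~\ref{main} and Remark~\ref{sharp}.)
\item Is a linear functional on a Banach space continuous as soon as its kernel has the Baire property? (Theorem~\ref{independent}.)
\end{enumerate}
The proofs for questions 2--4 do not depend on Section~\ref{sec:filters}.

\section{Filters and barrelled spaces}\label{sec:filters}

\begin{definition}$\;$\\
A filter $\Fil$ is {\bf Fr\'echet--Urysohn} if every $\Fil$-stationary set has an infinite subset $B$ such that $B\subseteq^*A$ for all $A\in\Fil$.
\end{definition}

\begin{theorem}\label{barrelled}$\;$\\
For a filter $\Fil$ on $\Nat$, the following are equivalent.
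\begin{enumerate}
\item The uniform $\Fil$-boundedness principle holds for every metrizable barrelled space.
\item It holds for every normed barrelled space.
\item $\Fil$ is a Fr\'echet--Urysohn P$^+$-filter.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $1\Rightarrow2$ is trivial.

$3\Rightarrow1$. Let $(U_k)_k$ be a decreasing base of $0$-neighbourhoods, and suppose that $(q_i)_i$ is pointwise $\Fil$-bounded but not $\Fil$-equicontinuous. The sets $A_k=\{i:\sup_{U_k}q_i>1\}$ are stationary and decreasing. By 3, there is an infinite set $B$ that is almost contained in every $A_k$ and in every member of $\Fil$. Then $(q_i)_{i\in B}$ is pointwise bounded, hence equicontinuous by barrelledness. So $B\cap A_k=\emptyset$ for some $k$, a contradiction.

$2\Rightarrow3$. By (DV2), $\Fil$ is a P$^+$-filter. Suppose that the stationary set $I$ witnesses that $\Fil$ is not Fr\'echet--Urysohn. Then every infinite subset of $I$ has an infinite subset whose complement is in $\Fil$. Consider the dense subspace
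$$X=\{x\in\ell_1(I):\Nat\setminus\supp x\in\Fil\}$$
of $\ell_1(I)$. (Barrelled subspaces of $\ell_1$ of this kind go back to Bennett \cite{Bennett}.)

To see that $X$ is barrelled, suppose that $(y_n)_n$ in $\ell_\infty(I)$ is pointwise bounded on $X$ and that $\|y_n\|\to\infty$. Choose $i_n\in I$ with $|y_n(i_n)|\to\infty$. Since $X$ contains the unit vectors, $i_n\to\infty$. After passing to a subsequence, the set $B=\{i_n:n\in\Nat\}$ has its complement in $\Fil$. Then $\ell_1(B)\subseteq X$, and the classical principle for $\ell_1(B)$ is contradicted.

Put $T_i(x)=i\,x_i$ for $i\in I$, and $T_i=0$ otherwise. For each $x\in X$ we have $\{i:T_i(x)=0\}\in\Fil$. But $\|T_i\|\to\infty$ on the stationary set $I$, so the principle fails for $X$.
\end{proof}

\begin{example}$\;$\\
Partition $\Nat$ into finite sets $E_n$ with $|E_n|\to\infty$, and let
$$\mathcal G=\{A\subseteq\Nat:\sup\nolimits_n|E_n\setminus A|<\infty\}.$$
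This $F_\sigma$ filter is a rapid$^+$ P$^+$-filter \cite[Example 5.1]{DV}. It is not Fr\'echet--Urysohn, since every infinite set has an infinite subset meeting each $E_n$ at most once. So its principle holds in every metrizable locally convex Baire space and fails in some normed barrelled space.
\end{example}

\section{Sums of cones in Euclidean space}

In this section we prove the following theorem.

\begin{theorem}\label{cones}$\;$\\
Let $D\ge1$, and let $C_1,\dots,C_{73}$ be compact subsets of $\R^D\times\R$. Suppose that each $C_i$ spans $\R^{D+1}$ and that its projection to $\R^D$ has positive Lebesgue measure. Then, for all non-empty open intervals $I_1,\dots,I_{73}$, the set
$$I_1C_1+\dots+I_{73}C_{73}$$
has positive Lebesgue measure in $\R^{D+1}$.
\end{theorem}

\noindent
The value $73$ is of no importance. What matters is that it does not depend on $D$, because in our application $D$ will typically exceed the number of summands. We use the $L_2$ method familiar from projection theorems and from Falconer's work on Besicovitch sets of $k$-planes (see \cite{Falconer}, \cite{Mattila}). The additional difficulty is that the sets $C_i$ may concentrate near hyperplanes at every scale.
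\smallskip

\noindent
After rescaling $C_1$ and $I_1$, we may assume that $1\in I_1$. Let $P_i$ be the projection of $C_i$ to $\R^D$. Let $\mu_i$ be the image of normalised Lebesgue measure on $P_i$ under the Borel map
$$x\mapsto\bigl(x,\ \min\{t:(x,t)\in C_i\}\bigr),$$
and let $\mu$ be the average of $\mu_1,\dots,\mu_{73}$. For unit vectors $\theta,\theta'\in\R^{D+1}$ and $\delta>0$ put
$$S(\theta,\delta)=\Bigl\{z\in\bigcup_iC_i:|\theta\cdot z|\le\delta\Bigr\},\qquad
d(\theta,\theta')=\min(|\theta-\theta'|,|\theta+\theta'|).$$
The letter $M$ denotes constants that may change from line to line but do not depend on $\theta$, $\delta$, $j$, $R$ or $\xi$. We have
\begin{align}
S(\theta,\delta)&\subseteq S\bigl(\theta',\,\delta+M\,d(\theta,\theta')\bigr),\label{e1}\\
\mu\bigl(S(\theta,\delta)\cap S(\theta',\delta)\bigr)&\le M\delta/d(\theta,\theta'),\label{e2}\\
\int_{|\xi|\le R}|\widehat{\mu_1}(\xi)|^2\,d\xi&\le MR\qquad(R>0).\label{e3}
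\end{align}
Inclusion \eqref{e1} holds because the $C_i$ are bounded. For \eqref{e2}, the plane spanned by $\theta$ and $\theta'$ contains a unit vector $\eta\in\R^D\times\{0\}$. Writing $\eta=u\theta+v\theta'$, we have $|u|,|v|\le\sqrt2/d(\theta,\theta')$. So the intersection lies in $S(\eta,3\delta/d(\theta,\theta'))$, and it remains to note that the projection of $\mu$ to $\R^D$ has a bounded density with compact support. For \eqref{e3}, fix the last coordinate $\zeta$ of $\xi=(\xi',\zeta)$. Then $\widehat{\mu_1}(\cdot,\zeta)$ is the Fourier transform of a function of modulus $1_{P_1}/|P_1|$. Apply Plancherel's theorem in $\xi'$ and integrate over $|\zeta|\le R$.

\begin{definition}$\;$\\
Let $\delta_j=2^{-3^j}$, so that $\delta_{j+1}=\delta_j^3$. A unit vector $\theta$ is {\bf $j$-heavy} if $\mu(S(\theta,\delta_j))\ge\delta_j^{1/10}$.
\end{definition}

\begin{lemma}\label{cluster}$\;$\\
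For $\mu$-almost every $z$, the following holds for all large $j$. If $\theta$ and $\theta'$ are $j$-heavy and $z\in S(\theta,\delta_j)\cap S(\theta',\delta_j)$, then $d(\theta,\theta')\le\delta_j^{1/2}$.
\end{lemma}

\begin{proof}
Let $j$ be large and write $\delta=\delta_j$. Choose a maximal set $\Theta$ of $j$-heavy vectors with mutual $d$-distances at least $\delta^{3/4}$. If $\Theta$ has at least $n$ elements, then \eqref{e2} and inclusion--exclusion give
$$1\ge n\delta^{1/10}-Mn^2\delta^{1/4}.$$
For $n=\lceil2\delta^{-1/10}\rceil$ the right side is at least $2-M\delta^{1/20}>1$. Hence $|\Theta|\le2\delta^{-1/10}$.

Suppose that the assertion fails for $z$ and $j$. By maximality of $\Theta$ and by \eqref{e1}, there are $\theta,\theta'\in\Theta$ with $d(\theta,\theta')\ge\delta^{1/2}/2$ and
$$z\in S(\theta,M\delta^{3/4})\cap S(\theta',M\delta^{3/4}).$$
By \eqref{e2}, the union of all these intersections has measure at most $M|\Theta|^2\delta^{1/4}\le M\delta_j^{1/20}$. The Borel--Cantelli lemma completes the proof.
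\end{proof}

\begin{lemma}\label{twopoints}$\;$\\
Suppose that $\mu$ vanishes on every hyperplane through $0$. Then there are $z_2\in C_2$ and $z_3\in C_3$ such that, for all large $j$, no $j$-heavy $\theta$ satisfies $z_2,z_3\in S(\theta,\delta_j)$.
\end{lemma}

\begin{proof}
Put $w(\delta)=\sup_\theta\mu(S(\theta,\delta))$. By the assumption, \eqref{e1} and compactness of the sphere, $w(\delta)\to0$ as $\delta\to0$.

Since $\mu_2\le73\mu$, we can choose $z_2\in C_2$ with the property of Lemma~\ref{cluster}. Let $\Theta_j$ be the set of $j$-heavy $\theta$ with $z_2\in S(\theta,\delta_j)$, and put
$$U_j=\bigcup_{\theta\in\Theta_j}S(\theta,\delta_j).$$
The set $\Theta_j$ is compact, and hence so is $U_j$. Let $j$ be large, and suppose that $\theta\in\Theta_j$. By the choice of $z_2$ and by \eqref{e1},
$$U_j\subseteq S(\theta,\delta_j+M\delta_j^{1/2})\subseteq S(\theta,\delta_{j-1}).$$
In particular, $\mu(U_j)\le w(\delta_{j-1})$. If $\theta$ is $(j-1)$-heavy, then $\theta\in\Theta_{j-1}$ and so $U_j\subseteq U_{j-1}$. If it is not, then $\mu(U_j)<\delta_{j-1}^{1/10}$. In both cases, and also when $\Theta_j$ is empty,
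$$\mu(U_j\setminus U_{j-1})\le\delta_{j-1}^{1/10}.$$
Therefore, as $l\to\infty$,
$$\mu\Bigl(\bigcup_{j\ge l}U_j\Bigr)\le w(\delta_{l-1})+\sum_{j\ge l}\delta_j^{1/10}\to0.$$
Since $\mu_3\le73\mu$, some $z_3\in C_3$ belongs to only finitely many $U_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cones}]
Suppose first that $\mu_i(Y)>0$ for some $i$ and some hyperplane $Y$ through $0$. Then $C_i\cap Y$ has positive $D$-dimensional measure, since its projection to $\R^D$ has. Take $k\ne i$. As $C_k$ spans $\R^{D+1}$, it contains a point $z\notin Y$. For non-zero $a\in I_i$, the set $a(C_i\cap Y)+I_kz$ has positive measure by Fubini's theorem. A translate of it is contained in $\sum_lI_lC_l$, so we are done.

Suppose now that $\mu$ vanishes on all such hyperplanes, and fix $z_2,z_3$ as in Lemma~\ref{twopoints}. Consider the shells
$$\Sigma_j=\{\xi\in\R^{D+1}:\delta_j^{-2}\le|\xi|<\delta_{j+1}^{-2}\}.$$
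Choose $z_4,\dots,z_{73}$ independently at random, with laws $\mu_4,\dots,\mu_{73}$. Let $B_j$ be the set of $\xi\in\Sigma_j$ such that $\theta=\xi/|\xi|$ is not $j$-heavy and all the $70$ points $z_4,\dots,z_{73}$ lie in $S(\theta,\delta_j)$. A given $\xi$ belongs to $B_j$ with probability at most $(73\,\delta_j^{1/10})^{70}=M\delta_j^7$. By \eqref{e3},
$$\mathbb E\sum_j\int_{B_j}|\widehat{\mu_1}|^2\le M\sum_j\delta_j^{7}\,\delta_{j+1}^{-2}=M\sum_j\delta_j<\infty.$$
So we can fix points $z_i\in C_i$, $4\le i\le73$, for which
\begin{equation}\label{e4}
\sum_j\int_{B_j}|\widehat{\mu_1}|^2<\infty.
\end{equation}

For $2\le i\le73$, let $\rho_i$ be a smooth probability density with compact support in $I_i$. Let $\nu$ be the law of $z+\sum_{i\ge2}a_iz_i$, where $z$ has law $\mu_1$, each $a_i$ has density $\rho_i$, and these variables are independent. Then $\nu$ is concentrated on $\sum_iI_iC_i$, and
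$$\widehat\nu(\xi)=\widehat{\mu_1}(\xi)\prod_{i=2}^{73}\widehat{\rho_i}(\xi\cdot z_i).$$
It suffices to show that $\widehat\nu\in L_2$, for then $\nu$ is absolutely continuous.

On $\bigcup_jB_j$ we use $|\widehat\nu|\le|\widehat{\mu_1}|$ and \eqref{e4}. Let $j$ be large, $\xi\in\Sigma_j\setminus B_j$ and $\theta=\xi/|\xi|$. If $\theta$ is $j$-heavy, then one of $z_2,z_3$ lies outside $S(\theta,\delta_j)$. If it is not, then one of $z_4,\dots,z_{73}$ does. So for some $i\ge2$ we have
$$|\xi\cdot z_i|>\delta_j|\xi|\ge|\xi|^{1/2}.$$
Since $|\widehat{\rho_i}(s)|\le Ms^{-2}$, it follows that $|\widehat\nu(\xi)|^2\le M|\xi|^{-2}|\widehat{\mu_1}(\xi)|^2$. By \eqref{e3}, applied on dyadic shells, this is integrable over $\{|\xi|\ge1\}$. The remaining $\xi$ form a bounded set.
\end{proof}

\section{A sufficient condition for subspaces to be Baire}

We isolate the property of the Cohen model that is needed, so that this section involves no forcing.

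\begin{definition}$\;$\\
The {\bf Cohen uniformisation principle} $\CU$ is the following statement. For every set $\Lambda$ with $|\Lambda|<\cc$ and all maps $\Phi:\Bai\to\R^\Nat$ and $\tau:\Bai\to\Lambda$, there are a Borel map $\varphi:\Bai\times\Bai\to\R^\Nat$ and $s\in\Lambda$ such that
$$\{(x,y)\in\Bai\times\Bai:\Phi(x)=\varphi(x,y)\text{ and }\tau(x)=s\}$$
is non-meagre.
\end{definition}

\begin{theorem}\label{suff}$\;$\\
Assume $\CU$. Then every subspace of codimension less than $\cc$ of an F-space is a Baire space.
\end{theorem}

\noindent
Until the proof of the theorem, $X$ is an infinite-dimensional separable F-space and $H$ is a dense subspace of $X$.

\begin{definition}$\;$\\
A {\bf parametrisation} of $H$ is a continuous map $z:W\to X$, defined on a non-empty Polish space, such that $z^{-1}[H]$ is nowhere meagre. For non-empty open $U\subseteq W$ we write $K_U$ for the closure of $z[U]$. Given a finite-dimensional subspace $E$ of $X$, we call $z$ {\bf $E$-thick} if $K_U+E$ has non-empty interior for every such $U$.
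\end{definition}

\noindent
We first obtain an $E$-thick parametrisation for some $E$, and then remove the dimensions of $E$ one at a time.

\begin{lemma}\label{start}$\;$\\
Assume $\CU$. If $H$ has codimension less than $\cc$, then it has an $E$-thick parametrisation for some finite-dimensional $E$.
\end{lemma}

\begin{proof}
Let $(e_\xi)_{\xi<\lambda}$ be a basis of an algebraic complement of $H$. Since $X$ is a perfect Polish space, it has a dense $G_\delta$ subset $X_0$ homeomorphic to $\Bai$. Each $x\in X_0$ is congruent modulo $H$ to a unique finite linear combination of the $e_\xi$. Let $\tau(x)$ be the set of indices that occur in it, and let $\Phi(x)$ list the coefficients in order, followed by zeros. The map $\tau$ takes fewer than $\cc$ values.

By $\CU$, there are a finite set $s\subseteq\lambda$ and a Borel map
$$c:X_0\times\Bai\to E:=\lin\{e_\xi:\xi\in s\}$$
such that $N=\{(x,y):x-c(x,y)\in H\}$ is non-meagre. Choose a non-empty open set in which $N$ is nowhere meagre, and a dense $G_\delta$ subset $W$ of it on which $c$ is continuous. Then $z(x,y)=x-c(x,y)$ is a parametrisation of $H$ on $W$.

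Let $U\subseteq W$ be non-empty and open. After shrinking $U$, we may assume that $c[U]$ lies in a compact set $B\subseteq E$. The projection of $U$ to $X$ is somewhere dense, and it is contained in the closed set $K_U+B$. Hence $K_U+E$ has non-empty interior.
\end{proof}

\begin{lemma}\label{step}$\;$\\
Let $E=E'\oplus\R e$ be finite-dimensional, with $e\neq0$. If $H$ has an $E$-thick parametrisation, then it has an $E'$-thick parametrisation.
\end{lemma}

\begin{proof}
Let $z:W\to X$ be $E$-thick. We distinguish two cases.
\smallskip

\noindent
{\it Case 1: there is a non-empty open $U$ with $e\notin Y:=\lin(K_U)+E'$.}\\
The subspace $Y+\R e$ contains $K_U+E$, so it equals $X$. Thus $Y$ is an analytic hyperplane. The functional that vanishes on $Y$ and sends $e$ to $1$ has an analytic graph. It is therefore Borel, and hence continuous \cite[Theorems 14.12 and 9.10]{Kechris}. So $Y$ is closed.

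As $H$ is dense, we can choose $h\in H\setminus Y$. Define a parametrisation of $H$ on $U\times\R$ by
$$z'(w,a)=z(w)+ah.$$
Let $U'\subseteq U$ be non-empty and open, and let $I$ be a non-empty open interval. The set $K_{U'}+E'$ is contained in $Y$, and its sum with $\R e$ has non-empty interior in $X$. So it has non-empty interior in $Y$. It follows that $K_{U'}+Ih+E'$ has non-empty interior in $X=Y\oplus\R h$. Since the closure of $z'[U'\times I]$ contains $K_{U'}+Ih$, the map $z'$ is $E'$-thick.
\smallskip

\noindent
{\it Case 2: $e\in\lin(K_U)+E'$ for every non-empty open $U$.}\\
Define $z'$ on $W^{147}\times\R^{147}$ by
$$z'(w_1,\dots,w_{147},a_1,\dots,a_{147})=\sum_{i=1}^{147}a_i\,z(w_i).$$
It is a parametrisation of $H$, because $z'^{-1}[H]$ contains the nowhere meagre set $(z^{-1}[H])^{147}\times\R^{147}$. Consider a non-empty open box $\prod_iU_i\times\prod_iI_i$, where the $I_i$ are intervals, and write $K_i=K_{U_i}$. The closure of the image of this box contains $\sum_iI_iK_i$. So we must show that
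\begin{equation}\label{e5}
I_1K_1+\dots+I_{147}K_{147}+E'
\end{equation}
has non-empty interior.

For $i\le146$, choose a finite set $A_i\subseteq K_i$ with $e\in\lin(A_i)+E'$, and an interior point of $K_i+E$. Let $L$ be a finite-dimensional subspace that contains all these vectors and properly contains $E$. Then
$$(K_i\cap L)+E=(K_i+E)\cap L$$
has non-empty interior in $L$. Since $K_i\cap L$ is $\sigma$-compact, there is a compact set $C_i$ with $A_i\subseteq C_i\subseteq K_i\cap L$ whose image in $L/E$ has positive measure.

Identify $L/E'$ with $\R^D\times\R$ in such a way that $e$ corresponds to $(0,1)$. The image of $C_i$ in $L/E'$ projects to a set of positive measure in $\R^D$, and its span contains $(0,1)$. So it spans $\R^{D+1}$. Apply Theorem~\ref{cones} to the images of $C_1,\dots,C_{73}$, and again to those of $C_{74},\dots,C_{146}$. By Steinhaus' theorem, the sum of two sets of positive measure has non-empty interior. Hence
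$$I_1C_1+\dots+I_{146}C_{146}+E'$$
has non-empty interior in $L$. In particular, it contains a translate of a compact $0$-neighbourhood $B$ of $E$.

Finally, take a non-zero $a\in I_{147}$. The set $aK_{147}+E$ has non-empty interior in $X$, and it is covered by countably many translates of the closed set $aK_{147}+B$. By the Baire category theorem, $aK_{147}+B$ has non-empty interior. The set \eqref{e5} contains a translate of it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{suff}]
Let $H$ have codimension less than $\cc$ in the F-space $X$. Replacing $X$ by the closure of $H$, we may assume that $H$ is dense. Suppose that $H\subseteq\bigcup_nM_n$, where each $M_n$ is closed and nowhere dense in $X$.

We may assume that $X$ is separable. Indeed, construct a countable $\mathbb Q$-linear subspace $Q$ of $X$ with the following property: for all $x\in Q$, $k\ge1$ and $n\in\Nat$, the set $Q$ contains a point of $H$ and a point of $X\setminus M_n$ within distance $1/k$ of $x$. The closure $Y$ of $Q$ is a separable F-space. In $Y$, the subspace $H\cap Y$ is dense and has codimension less than $\cc$, and every $M_n\cap Y$ is nowhere dense. So we can pass to $Y$.

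If $X$ is finite-dimensional, then $H=X$ and the Baire category theorem gives a contradiction. Otherwise, Lemma~\ref{start} and finitely many applications of Lemma~\ref{step} give a $\{0\}$-thick parametrisation $z:W\to X$ of $H$. No non-empty open set $U$ is mapped into $M_n$, because $K_U$ has non-empty interior. So the closed sets $z^{-1}[M_n]$ are nowhere dense. They cover $z^{-1}[H]$, which is non-meagre. This is a contradiction.
\end{proof}

\section{The Cohen model}

The following is a homogeneity argument of a standard kind. Homogeneity of the Cohen model was also used by Ros\l anowski and Shelah \cite{RS} to show that, consistently, every meagre subgroup of $\R$ is null. For the basic facts about Cohen forcing we refer to \cite{Kunen}.

\begin{lemma}\label{cohen}$\;$\\
Let $V$ be a model of $\ZFC$ and $\kappa=(\cc^+)^V$. In the extension of $V$ by $\kappa$ Cohen reals, $\cc=\kappa$ and $\CU$ holds.
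\end{lemma}

\begin{proof}
Let $c_\alpha\in\Bai$, $\alpha<\kappa$, be the Cohen reals, and put $W_\alpha=V[c_\beta:\beta<\alpha]$. Cofinalities are preserved. Counting names shows that $\cc=\kappa$ in $W_\kappa$, and that $W_\alpha$ has fewer than $\kappa$ reals for $\alpha<\kappa$. Every real of $W_\alpha$, $\alpha\le\kappa$, depends on only countably many $c_\beta$. So if $\alpha$ has uncountable cofinality, that real belongs to $W_\beta$ for some $\beta<\alpha$.

Work in $W_\kappa$, and let $\Phi$ and $\tau$ be as in $\CU$. For each $\alpha<\kappa$ there is a countably infinite set $S\in V$ of ordinals above $\alpha$ such that $\Phi(c_\alpha)$ belongs to $W_\alpha[c_\alpha,(c_\beta)_{\beta\in S}]$. Using a homeomorphism of $\Bai^S$ with $\Bai$ coded in $V$, we view $(c_\beta)_{\beta\in S}$ as a point $d_\alpha\in\Bai$. Then $(c_\alpha,d_\alpha)$ is Cohen generic over $W_\alpha$, and
$$\Phi(c_\alpha)=\varphi_\alpha(c_\alpha,d_\alpha)$$
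for some Borel map $\varphi_\alpha$ coded in $W_\alpha$.

Since $\kappa\ge\omega_2$ is regular, the ordinals $\alpha<\kappa$ of uncountable cofinality form a stationary set. For each of them, $\varphi_\alpha$ is coded in some $W_\beta$ with $\beta<\alpha$. By Fodor's lemma, a single $\beta$ works for $\kappa$ many $\alpha$. There are fewer than $\kappa$ codes in $W_\beta$, and $\tau$ takes fewer than $\kappa$ values. Hence there are $\varphi$, $s$ and an unbounded set $A\subseteq\kappa$ such that $\varphi_\alpha=\varphi$ and $\tau(c_\alpha)=s$ for all $\alpha\in A$.

Every meagre subset of $\Bai\times\Bai$ is contained in a meagre Borel set coded in some $W_\gamma$, $\gamma<\kappa$. It therefore omits $(c_\alpha,d_\alpha)$ for all $\alpha\ge\gamma$. So $\{(c_\alpha,d_\alpha):\alpha\in A\}$ is non-meagre, and $\varphi$ and $s$ are as required.
\end{proof}

\section{Conclusions and additional remarks}

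Theorem~\ref{suff} and Lemma~\ref{cohen} together give our main result.

\begin{theorem}\label{main}$\;$\\
After adding $\cc^+$ Cohen reals to any model of $\ZFC$, every subspace of codimension less than $\cc$ of an F-space is a Baire space. In particular, the Wilansky--Klee conjecture holds in this extension.
\end{theorem}

\begin{theorem}\label{independent}$\;$\\
If $\ZFC$ is consistent, then each of the following statements is independent of $\ZFC$, and also of $\ZFC+\cc=\aleph_2$.
\begin{enumerate}
\item Every subspace of codimension less than $\cc$ of an F-space is a Baire space.
\item Every dense hyperplane of a Banach space is a Baire space.
\item Every linear functional on a Banach space whose kernel has the Baire property is continuous.
\item The space $\ell_2$ has no meagre dense hyperplane.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly 1 implies 2. The kernel of a discontinuous functional is a dense hyperplane. If 2 holds, this kernel is non-meagre, so by the theorem of Pettis it cannot have the Baire property. Thus 2 implies 3. A meagre dense hyperplane has the Baire property and is the kernel of a discontinuous functional, so 3 implies 4.

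By Theorem~\ref{main}, applied to a model of the continuum hypothesis, 1 is consistent with $\cc=\aleph_2$. By the theorem of Arias de Reyna \cite{Arias}, 4 fails under Martin's Axiom, which is also consistent with $\cc=\aleph_2$.
\end{proof}

\begin{remark}\label{sharp}
The bound on the codimension is optimal in every model. The finitely supported sequences form a meagre dense subspace of $\ell_2$ of codimension $\cc$.
\end{remark}

\begin{remark}
For subspaces of countable codimension, the proof uses $\CU$ only for countable $\Lambda$. This case of $\CU$ holds, even without the auxiliary variable $y$, if every real function is continuous on a non-meagre set. So the conjecture is also true in the model constructed by Shelah in \cite{Shelah}.
\end{remark}

\subsection{Open problems}

Our argument uses completeness of the ambient space, and it does not decide the following question.

\begin{question}
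Is there, in $\ZFC$, a normed Baire space with a meagre dense hyperplane?
\end{question}

\noindent
We also do not know exactly which models satisfy the conjecture.

\begin{question}
Does the Wilansky--Klee conjecture follow from an inequality between classical cardinal invariants, such as $\mathrm{non}(\mathcal M)<\mathrm{cov}(\mathcal M)$? If it holds for $\ell_2$, does it hold for all Banach spaces?
\end{question}

\end{document}
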